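\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\indi}{\mathbb I}
\newcommand{\dd}{\mathrm d}
\newcommand{\Fb}{\overline F}
\newcommand{\nb}{\overline n}
\newcommand{\qb}{\overline q}
\newcommand{\rb}{\overline r}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\eqd}{\stackrel{\mathcal D}{=}}

\title{The Exact Range of the Single Big Jump in a Fixed-Point Problem for Single- and Multiclass Branching Processes and Queues}
\author{Claude}
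\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R\eqd Q+\sum_1^NR_m$, with $Q$ and $N$ arbitrarily dependent. We determine the class of distributions of $Y=Q+N\,\Exp R$ which guarantee that a large $R$ is caused by one individual, so that $\Prob(R>x)\sim\Prob(Y>x)/(1-\Exp N)$. The class is given by two explicit conditions, and no moment beyond the first is assumed. The $K$-class version needs no multivariate regular variation. For the total progeny of a branching process and for the M/G/1 busy period with finite variance, the two conditions are necessary and sufficient for the classical tail asymptotics.
\end{abstract}

\section{Introduction}

We study the right tail of the non-negative solution of
\begin{equation}\label{fp}
R\ \eqd\ Q+\sum_{m=1}^NR_m
\end{equation}
and of its multiclass analogue \eqref{fpK}. The pair $(Q,N)$ has an arbitrary distribution on $[0,\infty)\times\{0,1,\ldots\}$, and the $R_m$ are independent copies of $R$, independent of $(Q,N)$. We assume $\nb=\Exp N<1$ and $0<\qb=\Exp Q<\infty$. There is then exactly one solution with finite mean, and its mean is $\rb=\qb/(1-\nb)$; see \cite{AF}. This solution is the total weight $\sum_vQ_v$ of a Galton--Watson tree in which individual $v$ has weight $Q_v$ and $N_v$ children. The standard examples are the total progeny, where $Q\equiv1$, and the M/G/1 busy period, where $Q$ is a service time and $N$ counts the arrivals during it.

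Put $Y=Q+\rb N$. Asmussen and Foss \cite{AF} proved that
\begin{equation}\label{tail}
\Prob(R>x)\ \sim\ \frac1{1-\nb}\,\Prob(Y>x),\qquad x\to\infty,
\end{equation}
when $Q+cN$ is intermediate regularly varying (IRV) for all $c$ near $\rb$. Our aim is to find the exact condition.

Let $F$ be a distribution on $[0,\infty)$ with unbounded support and finite mean, and let $\Fb=1-F$. Define
\[
\varphi_z(y)=\min(y^2/z,|y|),\qquad \mu(z)=\int\varphi_z\,\dd F,
\]
and let $b=b(x)$ be the unique positive root of $x\mu(b)=b$. This is the scale of the fluctuations of a sum of about $x$ independent $F$-distributed terms. Always $b(x)=o(x)$, and $b(x)\asymp\sqrt x$ if the variance is finite. We write $F\in\BB$ if
\begin{gather}
\Fb(x-b(x))\ \sim\ \Fb(x),\tag{B1}\label{B1}\\
x\int_{(x/2,\,x-b(x)]}\Fb(x-y)\,F(\dd y)\ =\ o(\Fb(x)).\tag{B2}\label{B2}
\end{gather}
An individual with $Y=y>x/2$ may have of the order of $x$ descendants. Condition \eqref{B1} says that their ordinary fluctuations do not matter. Condition \eqref{B2} says that the chance of one of them supplying the missing amount $x-y$ does not matter either.

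Let $Y^*=\max_v(Q_v+\rb N_v)$, and consider the following statements:
\begin{itemize}
\item[(a)] the distribution of $Y$ belongs to $\BB$;
\item[(b)] the distribution of $R$ belongs to $\BB$;
\item[(c)] $\Prob\bigl(\{R>x\}\,\triangle\,\{Y^*>x\}\bigr)=o(\Prob(Y>x))$ (the principle of a single big jump);
\item[(d)] the tail equivalence \eqref{tail} holds.
\end{itemize}
Two side conditions appear in the converse parts. In the second, $\mu$ is formed from the distribution of $Y$.
\begin{itemize}
\item[\bf(N)] For some $c>0$, $\Prob(N\ge cY\mid Y)\ge c$ a.s.\ on $\{Y>1/c\}$.
\item[\bf(P)] For some $L>1$, $\limsup_{z\to\infty}\mu(Lz)/\mu(z)<1$.
\end{itemize}
Condition (N) holds if $Q\le C(1+N)$, in particular for the total progeny. Condition (P) holds if the variance is finite, and also if the tail is regularly varying with index less than $-1$.

\begin{theorem}\label{T1}
Assume that $Y$ has unbounded support. Then:
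\begin{itemize}
\item[\rm(i)] For every joint distribution of $(Q,N)$, {\rm(a)}$\iff${\rm(b)}$\implies${\rm(c)}$\implies${\rm(d)}.
\item[\rm(ii)] Under {\rm(N)}, statements {\rm(a)}, {\rm(b)} and {\rm(c)} are equivalent.
\item[\rm(iii)] Under {\rm(N)} and {\rm(P)}, all four statements are equivalent.
\item[\rm(iv)] There is a pair $(Q,N)$ satisfying {\rm(N)} for which {\rm(d)} holds and {\rm(a)}, {\rm(b)}, {\rm(c)} fail.
\end{itemize}
\end{theorem}

The class $\BB$ contains all IRV distributions with finite mean, the lognormal distributions, and the Weibull distributions with shape parameter below $1/2$ (Section~\ref{S:class}). Thus part (i) extends the theorem of \cite{AF}. It also gives a converse: $R$ is IRV, or regularly varying, if and only if $Y$ is.

\begin{remark}\label{R:real}
Every $F$ occurs in a model satisfying (N). Indeed, let $Y$ have distribution $F$ and mean $r$, and put $N=\lfloor Y/(2r)\rfloor$ and $Q=Y-rN$. Then $\nb\le1/2$ and $\rb=r$. Hence $\BB$ is exactly the class of those $F$ for which (c) holds whenever $Y$ has distribution $F$. Some condition like (N) is needed in (ii), since (c) is trivially true when $N\equiv0$. We do not characterise (c) or (d) for an individual pair violating (N).
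\end{remark}

For the queue, the criterion can be put in terms of the service time alone.

\begin{corollary}\label{C:MG1}
Let $R$ be the busy period of an M/G/1 queue with load $\rho<1$ and service time $S$, whose distribution $F$ has unbounded support. If $F\in\BB$, then
\begin{equation}\label{bp}
\Prob(R>x)\ \sim\ \frac1{1-\rho}\,\Fb\bigl((1-\rho)x\bigr).
\end{equation}
Conversely, \eqref{bp} implies $F\in\BB$ if $F$ satisfies {\rm(P)}. In particular, when $\Exp S^2<\infty$, \eqref{bp} holds if and only if
\[
\Fb(x-\sqrt x)\sim\Fb(x)\qquad\text{and}\qquad x\int_{(x/2,\,x-\sqrt x]}\Fb(x-y)\,F(\dd y)=o(\Fb(x)).
\]
\end{corollary}

The second condition does not follow from the first together with strong subexponentiality; see Example~\ref{Ex}. The multiclass results are stated in Section~\ref{S:multi}.

\subsubsection*{Bibliographical remarks}
Regularly varying solutions of \eqref{fp} with random weights on the $R_m$ were studied in \cite{JO,VL}. Later work related to \cite{AF} treats Hawkes clusters \cite{BCW}, hidden regular variation of the vector of cluster sizes \cite{BLWZ}, and generalised Jackson networks \cite{FMY}, all under regular or intermediate regular variation.

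Relation \eqref{bp} is due to de Meyer and Teugels \cite{MT} in the regularly varying case. Wider sufficient conditions, which also apply to renewal arrivals, are in \cite{Zw,BDK,JM}. The closest results known to us are those of Denisov and Shneer \cite{DS} on first-passage times, which rest on \cite{DDS}. Their sufficient conditions are recalled in Lemma~\ref{L:class}(iv), where we show that they imply $F\in\BB$. They also obtain different asymptotics for lighter Weibull-type tails. The role of square-root insensitivity was discovered in \cite{AKS,FK}. We know of no earlier condition that is both necessary and sufficient, even for the total progeny or for \eqref{bp}. A model for such a result is the characterisation in \cite{FZ} of the strong subexponential class $\mathcal S^*$ through maxima of stopped random walks.

Three ingredients are borrowed. The martingale in Section~\ref{S:outline} is the zero-drift, multitype form of the random walk used in \cite{AF}. The truncation at the fluctuation scale, with a geometric bound on the contribution of several large steps, follows \cite{DDS}, where it is traced to Rozovskii. The function $b$ is the $K$-function of Klass \cite{Kl}.

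\section{The class $\BB$}\label{S:class}

Below, $c$ and $C$ are positive constants which may change from line to line. Standard facts on heavy tails can be found in \cite{FKZ}.

The function $\mu(z)$ decreases to $0$, and $z\mu(z)$ is non-decreasing. Hence $b$ is continuous and increasing, $b(x)/x\downarrow0$, and $b(x)^2/x$ is non-decreasing. In particular, $b(y)\sim b(x)$ when $y\sim x$. So \eqref{B1} is equivalent to $\Fb(x+tb(x))\sim\Fb(x)$ for one, and then for every, real $t\ne0$. We also have $\mu(z)\ge c/z$ for $z\ge1$, and
\begin{equation}\label{Lb}
x\Fb(Lb(x))\ \le\ \frac{x\mu(Lb(x))}{Lb(x)}\ \le\ \frac1L,\qquad L\ge1.
\end{equation}
Let $Z_1,Z_2,\ldots$ be i.i.d.\ with distribution $F$, and put
\[
\Theta(x,h)=\Prob(Z_1>x/2,\ Z_2>h,\ Z_1+Z_2>x).
\]
For $h\le x/2$,
\begin{equation}\label{Theta}
\Theta(x,h)=\int_{(x/2,\,x-h]}\Fb(x-y)\,F(\dd y)+\Fb(x-h)\Fb(h).
\end{equation}

\begin{lemma}\label{L:class}
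{\rm(i)} Under \eqref{B1}, condition \eqref{B2} is equivalent to
\[
\lim_{L\to\infty}\limsup_{x\to\infty}\ x\,\Theta(x,Lb(x))/\Fb(x)=0.
\]
{\rm(ii)} The class $\BB$ is closed under tail equivalence and under changes of scale.\\
{\rm(iii)} If \eqref{B1} holds and $\Fb(x/2)=O(\Fb(x))$, then $F\in\BB$. This covers every IRV distribution with finite mean.\\
{\rm(iv)} Suppose that for some $\kappa\in(1,2]$ we have $\Exp Z_1^\kappa<\infty$ and $\Fb(x-x^{1/\kappa})\sim\Fb(x)$, and that $f(x)=x^\kappa\Fb(x)$ is $O$-regularly varying or is a subexponential density up to a constant. Then $F\in\BB$.
\end{lemma}

\begin{proof}
By \eqref{B1} and \eqref{Lb}, the range $y>x-Lb(x)$ contributes $o(\Fb(x))$ to the left side of \eqref{B2}. For $h=Lb(x)$, the last term of \eqref{Theta} is at most $(1+o(1))\Fb(x)/(Lx)$. This gives (i).

If $\Fb_1\le C\Fb$ with $C\ge1$, then $\mu_1\le C\mu$, $b_1\le Cb$ and $\Theta_1\le C^2\Theta$. The last bound holds because the event defining $\Theta$ is increasing in $Z_1$ and $Z_2$. Multiplying $Z_1$ by a constant multiplies $b$ by the same constant. So (ii) follows from (i). Part (iii) follows from (i), \eqref{Lb} and $\Theta(x,h)\le\Fb(x/2)\Fb(h)$.

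In (iv) we have $\mu(z)\le Cz^{1-\kappa}$. Hence $b(x)\le Cx^{1/\kappa}$ and \eqref{B1} holds. The $O$-regularly varying case is covered by (iii). In the other case, the range $y>x-x^{1/\kappa}$ in \eqref{B2} is negligible as above, and on the remaining range $x\le(x-y)^\kappa$. Since $f$ is long-tailed, this range contributes at most
\[
\int_{(x/2,\,x-x^{1/\kappa}]}f(x-y)F(\dd y)\ \le\ Cx^{-\kappa}\int_{x/2-1}^{x-x^{1/\kappa}}f(x-y)f(y)\,\dd y\ =\ o\bigl(x^{-\kappa}f(x)\bigr).\qedhere
\]
\end{proof}

The lognormal and Weibull distributions mentioned above satisfy (iv) with $\kappa=2$.

\begin{example}\label{Ex}
Let $x_n=2^{2^n}$ and $\ell_n=x_n^{2/3}$. Put
\[
\Fb(x)=x_n^{-3-\min(1,\,(x-x_n)/\ell_n)}\qquad\text{for } x_n\le x\le x_n^{4/3},
\]
and $\Fb(x)=x^{-3}$ for all other $x\ge1$. Then $x^{-4}\le\Fb(x)\le Cx^{-3}$, and the hazard rate is $O(x^{-2/3}\log x)$. So the variance is finite and \eqref{B1} holds.

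The ratio $\Fb(x-t)/\Fb(x)$ is bounded for $t\le x^{2/3}/\log x$, and is $O(x)$ for $t\le x/2$. It follows that $\int_0^x\Fb(t)\Fb(x-t)\,\dd t\sim2\Fb(x)\,\Exp Z_1$, that is, $F\in\mathcal S^*$. However, at $x=x_n+\ell_n$ the left side of \eqref{B2} is at least
\[
x\,\Fb(\ell_n)\,F(x_n,x-b(x)]\ \sim\ x_n^{-4}\ =\ \Fb(x).
\]
Thus $F\notin\BB$, and \eqref{bp} fails for this service time distribution.
\end{example}

We call a non-decreasing function $h=h(x)=o(x)$ \emph{admissible} for $F$ if, for large $x$,
\begin{itemize}
\item[(h1)] $h\ge cb(x)$;
\item[(h2)] $\Fb(\max(x/4,x-t))\le2e^{t/(8h)}\Fb(x)$ for all $t\ge0$;
\item[(h3)] $x\Theta(x,h)=o(\Fb(x))$.
\end{itemize}

\begin{lemma}\label{L:adm}
Every $F\in\BB$ has a continuous admissible $h$ such that $h/b\to\infty$ and $\Fb(x+sh)\sim\Fb(x)$ for all real $s$.
\end{lemma}

\begin{proof}
Take $h(x)=L(x)b(x)$, where $L$ is continuous and increases to infinity so slowly that $h=o(x)$ and
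\[
\sup_{y\ge x/4}\ \Fb\bigl(y-4L(x)^2b(y)\bigr)/\Fb(y)\ \to\ 1.
\]
This gives the last assertion. Since $b(x)\le4b(y)$ for $y\ge x/4$, it also gives $\Fb(y-h(x))\le e^{1/8}\Fb(y)$ on $[x/4,x]$, and iteration yields (h2). Finally, (h3) follows from \eqref{Theta}, \eqref{B2} and \eqref{Lb}.
\end{proof}

\section{Multivariate version}\label{S:multi}

Consider the system
\begin{equation}\label{fpK}
R(i)\ \eqd\ Q(i)+\sum_{k=1}^K\sum_{m=1}^{N^{(k)}(i)}R_m(k),\qquad i=1,\ldots,K.
\end{equation}
The $R_m(k)\eqd R(k)$ are independent of one another and of the non-negative vector $V(i)=(Q(i),N^{(1)}(i),\ldots,N^{(K)}(i))$. Assume that $\qb_i=\Exp Q(i)<\infty$, and that the matrix $M$ with entries $m_{ik}=\Exp N^{(k)}(i)$ has spectral radius less than $1$. Put $U=(I-M)^{-1}$. By \cite[Section 3]{AF}, the only solution with finite means is the total weight of a $K$-type Galton--Watson tree with an ancestor of type $i$. Its mean is $\rb_i=\sum_kU_{ik}\qb_k$. Define
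\[
Y(k)=Q(k)+\sum_j\rb_jN^{(j)}(k),\qquad H_i(x)=\sum_kU_{ik}\Prob(Y(k)>x).
\]
Then $\Exp Y(k)=\rb_k$, and $H_i(x)$ is the expected number of individuals whose $Y$-value exceeds $x$.

Fix $i$ and put $u=\sum_kU_{ik}$. From now on $Y$ denotes a random variable with tail $H_i/u$, and $Y^*$ is the largest $Y$-value in the tree. Statements (a)--(c) and condition (P) are understood with this $Y$ and with $R=R(i)$. Statement (d) becomes
\[
\Prob(R(i)>x)\ \sim\ H_i(x).
\]
Condition (N) now means that $M$ is irreducible and that each pair $\bigl(\sum_jN^{(j)}(k),Y(k)\bigr)$ has the property required of $(N,Y)$ in the Introduction.

\begin{theorem}\label{T2}
If $H_i(x)>0$ for all $x$, then parts {\rm(i)--(iii)} of Theorem~\ref{T1} hold for \eqref{fpK}.
\end{theorem}

Part (i) involves only the single function $H_i$. The tails of the $Y(k)$ need not be comparable, and nothing is assumed about the directions in which the $V(k)$ become large.

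\begin{corollary}\label{C:ref}
If $F\in\BB$ and $\Prob(Y(k)>x)/\Fb(x)\to c_k\in[0,\infty)$ for all $k$, then $\Prob(R(i)>x)/\Fb(x)\to d_i$, where $d_i=c_i+\sum_km_{ik}d_k$.
\end{corollary}

The multiclass theorem of \cite{AF} is the special case in which the $V(k)$ are multivariate regularly varying. For $K=1$, Theorem~\ref{T2} is Theorem~\ref{T1}(i)--(iii). We prove it in Sections~\ref{S:outline}--\ref{S:nec}. Theorem~\ref{T1}(iv) is proved in the Appendix.

\section{Outline of proof}\label{S:outline}

Write $R=R(i)$ and $H=H_i$. Types with $U_{ik}=0$ or $\rb_k=0$ play no role and are deleted. Each remaining type occurs in the tree with positive probability, so
\begin{equation}\label{access}
\Prob(Y(k)>x)\le CH(x),\qquad\Prob(R(k)>x)\le C\,\Prob(R>x).
\end{equation}

We examine the individuals one at a time, in breadth-first order. Let $V_n(k)$, $n\ge1$, $k\le K$, be independent copies of the $V(k)$, with $Y$-values $Y_n(k)$. Let $\FF_n$ be generated by the $V_j(k)$ with $j\le n$. If the $n$th individual has type $t_n$, it receives the vector $V_n(t_n)$, and we put $Y_n=Y_n(t_n)$. The size $\tau$ of the tree satisfies $\sum_n\Prob(\tau\ge n,\,t_n=k)=U_{ik}$.

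Let $W_n$ be the weight found in the first $n$ steps, plus $\rb_k$ for each type $k$ individual that is born but not yet examined. Then $W_n\ge0$,
\begin{equation}\label{W}
W_0=\rb_i,\qquad W_n-W_{n-1}=Y_n-\rb_{t_n}\ \ (n\le\tau),\qquad W_n=R\ \ (n\ge\tau),
\end{equation}
and $W$ is a martingale. It treats all types at once, so no induction on $K$ is needed.

Write the total weight of the $n$th individual and its descendants as $Y_n+\Delta_n$. Let $(Y,\Delta)$ be the corresponding pair for an individual whose type is $k$ with probability $U_{ik}/u$. For $A>0$, let $T_A$ be the first $n\le\tau$ with $Y_n>A$, and $T_A=\infty$ if there is none.

\begin{lemma}\label{L:first}
There is a function $\epsilon(\cdot)$, tending to $0$ at infinity, such that for all $A,a>0$ and all Borel sets $\Gamma$,
\begin{gather}
\Prob\bigl(T_A<\infty,\ (Y_{T_A},\Delta_{T_A})\in\Gamma\bigr)\ \in\ [1-\epsilon(A),1]\cdot u\,\Prob\bigl(Y>A,\ (Y,\Delta)\in\Gamma\bigr),\label{first}\\
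\Prob\bigl(T_A<\infty,\ R-Y_{T_A}-\Delta_{T_A}>a\bigr)\ \le\ \epsilon(a)H(A).\label{rest}
\end{gather}
\end{lemma}

\begin{proof}
Given $\FF_{n-1}$, on $\{\tau\ge n,\,t_n=k\}$ the subtree of the $n$th individual is a type $k$ tree, independent of the rest. So the left side of \eqref{first} is obtained from $u\,\Prob(Y>A,(Y,\Delta)\in\Gamma)$ by replacing each weight $U_{ik}$ with $\sum_n\Prob(\tau\ge n,\,t_n=k,\,T_A\ge n)$. This sum increases to $U_{ik}$ as $A\to\infty$. By the same independence, the left side of \eqref{rest} is at most $\Exp[\tau;R>a]\max_k\Prob(Y(k)>A)$.
\end{proof}

In particular $\Prob(Y^*>x)\sim H(x)$, so that (c) implies (d). Also,
\begin{equation}\label{lower}
\Prob(R>x)\ \ge\ (1-\epsilon(A))\,u\,\Prob(Y>A,\ Y+\Delta>x).
\end{equation}
The necessity proofs start from \eqref{lower}. Sufficiency rests on the following estimate.

\begin{proposition}\label{P:key}
Let $h$ be admissible for a distribution $F$, and assume $H=O(\Fb)$. Then $\Prob(R>x)=O(\Fb(x))$, and there is a constant $C$ such that for all $s>0$,
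\[
\limsup_{x\to\infty}\ \Prob\bigl(R>x,\ Y^*\le x-sh(x)\bigr)/\Fb(x)\ \le\ Ce^{-s/4}.
\]
\end{proposition}

\section{Proof of Proposition~\ref{P:key}}

Throughout, $x$ is large and $h=h(x)$. Put $\varepsilon_x=\sup_{0<z\le x}z\Theta(z,h)/\Fb(z)$. Then $\varepsilon_x\to0$. For large $z$ this follows from (h3) and $\Theta(z,h(x))\le\Theta(z,h(z))$, and for bounded $z$ from $\Theta(z,h)\le\Fb(h)$.

\begin{lemma}\label{L:kesten}
For $r\ge1$ and $0<z\le x$,
\[
p_r(z):=\Prob\Bigl(\min_{j\le r}Z_j>h,\ Z_1+\cdots+Z_r>z\Bigr)\ \le\ r!\,(e\varepsilon_x/z)^{r-1}\,\Fb(z).
\]
\end{lemma}

\begin{proof}
The case $r=1$ is clear. If $Z_r$ is a smallest term, the other terms add up to more than $z'=\max(z-Z_r,\,z(r-1)/r)$. By symmetry and induction,
\[
p_r(z)\le r\,\Exp[p_{r-1}(z');Z_r>h]\le r!\Bigl(\frac{e\varepsilon_x}z\Bigr)^{r-2}\Bigl(\frac r{r-1}\Bigr)^{r-2}\Exp\bigl[\Fb(\max(z-Z_r,z/2));Z_r>h\bigr].
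\]
The last expectation equals $\Theta(z,h)\le\varepsilon_x\Fb(z)/z$, and $(r/(r-1))^{r-2}\le e$.
\end{proof}

Let $\sigma_x=\inf\{n:W_n>x\}$ and $\psi(x)=\Prob(\sigma_x<\infty)$, so that $\Prob(R>x)\le\psi(x)$. Call step $n\le\tau$ \emph{big} if $Y_n>h$, and let $T=T_h$ be the first big step.

\medskip\noindent\textbf{Step 1: a time bound.}
Put $w_k=\sum_jU_{kj}$, so that $w_k=1+\sum_jm_{kj}w_j$. Choose $\theta>0$ with $\theta w_k\le\rb_k$ for all $k$. Define $\widetilde W_n$ like $W_n$, with $\rb_k-\theta w_k$ in place of $\rb_k$. Then $0\le\widetilde W_n\le W_n$. Up to time $\tau$, the increments of $\widetilde W$ are bounded below and have conditional mean $\theta$, and only $K$ conditional distributions occur. Hence, for some $\gamma>0$,
\[
\Exp[e^{-\gamma\widetilde W_n};\tau\ge n]\le e^{-\gamma\theta n/2}\qquad\text{for all } n.
\]
With $n_x=\lceil4x/\theta\rceil$ this gives
\begin{equation}\label{time}
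\Prob(n_x<\sigma_x<\infty)\ \le\ \Prob(\tau\ge n_x,\ W_{n_x}\le x)\ \le\ e^{-\gamma x}\ =\ o(\Fb(x)).
\end{equation}
The last relation holds because (h2) gives $\Fb(x/4)\le e^{o(x)}\Fb(x)$, and hence $\log\Fb(x)=o(x)$.

\medskip\noindent\textbf{Step 2: the small steps.}
Put $\xi_n=(Y_n-\rb_{t_n})\indi(n\le\tau,\,Y_n\le h)$. Let $\GG$ be generated by all the variables $Y_n(k)\indi(Y_n(k)>h)$. Given $\FF_{n-1}\vee\GG$, the variable $\xi_n$ is either $0$ or is distributed as some $Y(k)-\rb_k$ conditioned on $Y(k)\le h$. Thus $|\xi_n|\le h$, and by (h1),
\begin{equation}\label{xi}
\Exp[\xi_n\mid\FF_{n-1}\vee\GG]\le0,\qquad\Exp[\xi_n^2\mid\FF_{n-1}\vee\GG]\le Ch\mu(h)\le Ch^2/x.
\end{equation}
Since $e^t\le1+t+t^2$ for $|t|\le1$, the conditional mean of $e^{\xi_n/h}$ is at most $1+C/x$. Put $D_n=\max_{0\le l\le n_x}(\xi_{n+1}+\cdots+\xi_{n+l})$. As $(1+C/x)^{n_x}$ is bounded, the maximal inequality for non-negative supermartingales gives
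\begin{equation}\label{D}
\Prob(D_n>t\mid\FF_n\vee\GG)\ \le\ Ce^{-t/h},\qquad t\ge0.
\end{equation}

\medskip\noindent\textbf{Step 3: before the first big step.}
We claim that
\begin{equation}\label{an}
\sum_{n<n_x}a_n\le C,\qquad\text{where } a_n=\Exp[e^{W_n/h};\,\tau>n,\,T>n].
\end{equation}
Let $f(t)=e^t-1-t$ and $\zeta_n=W_{n\wedge(T-1)}/h\ge0$. The increments of $\zeta$ are $\xi_n\indi(T\ge n)/h$. For $\zeta\ge0$ and $|t|\le1$ we have $f(\zeta+t)\le f(\zeta)+f'(\zeta)t+e^\zeta t^2$ and $f'(\zeta)\ge0$. Also $f(\zeta_0)\le C/h^2\le C/x$. So \eqref{xi} yields
\[
\Exp f(\zeta_n)\le\frac Cx\,\Sigma_n,\qquad\text{where }\Sigma_n=1+\sum_{j<n}a_j.
\]
Since $e^\zeta\le e+4f(\zeta)$, we obtain $\Sigma_{n+1}\le(1+C/x)\Sigma_n+e\,\Prob(\tau>n)$. Hence $\Sigma_{n_x}\le(1+C/x)^{n_x}(1+eu)$, which proves \eqref{an}.

\medskip\noindent\textbf{Step 4: the big steps.}
Let $\sigma'=\sigma_{x/4}$ and $B=\{\sigma'<\infty,\ D_{\sigma'}>x/4\}$. By \eqref{D},
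\begin{equation}\label{bad}
\Prob(B)\le Ce^{-x/(4h)}\psi(x/4).
\end{equation}
Big steps increase $W$, so $W_0+\xi_1+\cdots+\xi_{\sigma'}\le x/4+h$. On $\{\sigma_x\le n_x\}\setminus B$ we therefore have $W_0+\xi_1+\cdots+\xi_{\sigma_x}\le x/2+h$. On this event, the sum $J$ of the $Y_j$ over the big steps $j\le\sigma_x$ exceeds $x/4$. So $T=n+1$ for some $n<n_x$, and
\[
J\ >\ z_n:=\max(x/4,\ x-W_n-D_n).
\]

Let $E_n(z)$ be the event that some two or more of the variables $Y_j(k)$, $n<j\le n_x$, $k\le K$, including one with $j=n+1$, all exceed $h$ and have a sum exceeding $z$. By \eqref{access}, $\Prob(Y(k)>y)\le C\Fb(y)$ for all $y\ge0$. So Lemma~\ref{L:kesten} gives, for $x/4\le z\le x$,
\[
\Prob(E_n(z))\ \le\ K\sum_{r\ge2}\frac{(Kn_x)^{r-1}}{(r-1)!}\,C^rp_r(z)\ \le\ C\sum_{r\ge2}r(C\varepsilon_x)^{r-1}\Fb(z)\ \le\ C\varepsilon_x\Fb(z).
\]
If $J$ has at least two terms, then $E_n(z_n)$ occurs. If it has only one and $Y^*\le x-sh$, then $W_n+D_n>sh$. Hence $\{\sigma_x\le n_x,\ Y^*\le x-sh\}\setminus B$ is contained in the union over $n<n_x$ of the events $\{\tau>n,\,T>n\}\cap G_n$, where
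\[
G_n=E_n(z_n)\cup\bigl\{\max_kY_{n+1}(k)>z_n,\ W_n+D_n>sh\bigr\}.
\]

The event $G_n$ is increasing in $D_n$, and for a fixed value of $D_n$ it is measurable with respect to $\FF_n\vee\GG$. By \eqref{D}, we obtain an upper bound if we replace $D_n$ by an independent variable $\eta\ge0$ with $\Prob(\eta>t)=\min(1,Ce^{-t/h})$. The $Y_j(k)$ with $j>n$ are independent of $\FF_n$. Writing $v=W_n+\eta$ and using (h2), we get
\begin{align*}
\Prob(G_n\mid\FF_n)&\le C\,\Exp\bigl[\Fb(\max(x/4,x-v))\,(\varepsilon_x+\indi(v>sh))\bigm|\FF_n\bigr]\\
&\le C\Fb(x)(\varepsilon_x+e^{-s/4})\,\Exp[e^{v/(2h)}\mid\FF_n]\ \le\ C\Fb(x)(\varepsilon_x+e^{-s/4})\,e^{W_n/h}.
\end{align*}
Together with \eqref{time}, \eqref{an} and \eqref{bad}, this shows that
\begin{equation}\label{rec}
\Prob(\sigma_x<\infty,\ Y^*\le x-sh)\ \le\ (Ce^{-s/4}+o(1))\Fb(x)+Ce^{-x/(4h)}\psi(x/4).
\end{equation}

\medskip\noindent\textbf{Step 5: conclusion.}
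By (h2) and $h=o(x)$, we have $e^{-x/(4h)}\Fb(x/4)=o(\Fb(x))$. Also $\Prob(Y^*>x-h)\le H(x-h)\le C\Fb(x)$. So \eqref{rec} with $s=1$ gives
\[
\frac{\psi(x)}{\Fb(x)}\ \le\ C+\frac12\,\frac{\psi(x/4)}{\Fb(x/4)}
\]
for large $x$. The ratio $\psi/\Fb$ is bounded on compact sets, so it is bounded. The last term of \eqref{rec} is therefore $o(\Fb(x))$, and both assertions follow.\qed

\section{Fluctuations and sufficiency}

We formulate the estimates on $\Delta$ for a general pair $(Y,\Delta)$, so that they also apply to the queue. Let $F$ be a reference distribution. The following properties are required to hold on $\{Y>C\}$.
\begin{itemize}
\item[(S1)] Given a $\sigma$-field $\mathcal H\supset\sigma(Y)$, the variable $\Delta$ is a sum of $\nu\le CY$ independent centred variables $X_l\ge-C$, with $\Exp\varphi_z(X_l)\le C\mu(z)$ for $z\ge1$.
\item[(S2)] In addition, $\Prob(X_l>t)\ge c\Fb(t+C)$ for $t\ge0$, and $\Prob(\nu\ge cY\mid Y)\ge c$.
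\end{itemize}
In the branching process, the $X_l$ are the centred weights of the subtrees of the children. We have $\varphi_z(R(k)-\rb_k)\le\varphi_z(R(k))+\rb_k^2/z$. So, by \eqref{access}, (S1) holds whenever $\Prob(R>x)=O(\Fb(x))$. Write $\Prob_y$ and $\Exp_y$ for conditioning on $Y=y$.

\begin{lemma}\label{L:fluct}
Under {\rm(S1)}, for large $y$ and $x$,
\begin{equation}\label{up}
\Exp_y|\Delta|\le Cb(y),\qquad\Prob_y(y+\Delta\le x)\le C\Bigl(\frac1L+\frac{b(x)}x\Bigr)\quad\text{if } y\ge x+Lb(x),\ L>0.
\end{equation}
If also {\rm(S2)} holds, there is a $\delta>0$ such that for large $y$,
\begin{equation}\label{low}
\Prob_y(\Delta<-2\delta b(y))\ge\delta,\qquad\Prob_y(\Delta>t)\ge cy\,\Fb(t+Cb(y))\quad(t\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Condition on $\mathcal H$ and put $b=b(y)$. We have $e^{-t}-1+t\asymp\min(t^2,|t|)$ for $t\ge-1$. Hence, for large $z$,
\[
\Exp e^{-X_l/z}-1\ \asymp\ \Exp\varphi_z(X_l)/z.
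\]
Since $\mu(b)/b=1/y$, this gives $\Exp e^{-2\Delta/b}\le C$, and the same bound holds for every partial sum. So $\Exp|\Delta|=2\Exp\Delta^-\le Cb$. Markov's inequality and $b(y)/y\le b(x)/x$ give the rest of \eqref{up}.

Under (S2), $\Exp\varphi_z(X_l)\ge c\int\varphi_z((t-C)^+)F(\dd t)\ge c\mu(z)$ for $z\ge1$. On $\{\nu\ge cy\}$ we therefore have $\Exp e^{-\Delta/b}\ge1+c$. The Paley--Zygmund inequality gives the first part of \eqref{low}.

For the second part, let $s=Lb$. Then $\sum_l\Prob(X_l>s)\le C/L$ and $\Prob(\Delta-X_l<-s)\le Ce^{-2L}$. The events
\[
\{X_l>t+s,\ \max_{j\ne l}X_j\le s,\ \Delta-X_l\ge-s\},\qquad l\le\nu,
\]
are disjoint and imply $\Delta>t$. If $L$ is a large constant, each has probability at least $\Prob(X_l>t+s)/2$. Sum over $l$ and use (S2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}{\rm(i)} and Corollary~\ref{C:ref}]
Let $F\in\BB$, and take $h$ from Lemma~\ref{L:adm}. Suppose first that $\Prob(R>x)=O(\Fb(x))$. Then \eqref{first} and \eqref{lower} with $A=x+h$, together with \eqref{up} and $h/b\to\infty$, give
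\begin{equation}\label{s1}
\Prob(R\le x,\ Y^*>x+h)=o(H(x+h)),\qquad\Prob(R>x)\ge(1-o(1))H(x+h).
\end{equation}
Suppose next that $H=O(\Fb)$. By Proposition~\ref{P:key}, \eqref{s1} again applies, and
\begin{equation}\label{s2}
\Prob(R>x)\le H(x-sh)+(Ce^{-s/4}+o(1))\Fb(x).
\end{equation}
Letting $s\to\infty$ proves Corollary~\ref{C:ref}.

Assume (a), and take $\Fb=H/u$. Then
\[
\Prob(x-sh<Y^*\le x+h)\le H(x-sh)-H(x+h)=o(H(x)).
\]
Combined with \eqref{s1} and Proposition~\ref{P:key}, this gives (c). Hence (d) holds, and (b) follows from Lemma~\ref{L:class}(ii).

Assume (b), and let $F$ be the distribution of $R$. Since $h$ is continuous, $x+h(x)$ and $x-sh(x)$ take all large values. So \eqref{s1} gives $H\le(1+o(1))\Fb$. Now \eqref{s2} applies and gives $\liminf H/\Fb\ge1-Ce^{-s/4}$ for every $s$. Thus $H\sim\Fb$, and (a) follows.
\end{proof}

\section{Necessity: proof of Theorem~\ref{T2} completed}\label{S:nec}

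\begin{proposition}\label{P:nec}
Let $(Y,\Delta)$ satisfy {\rm(S1)} and {\rm(S2)}, with $F$ the distribution of $Y$. Assume that
\begin{equation}\label{K}
\Prob(Y>x/2,\ Y+\Delta>t)\le(1+o(1))\Fb(t)\qquad\text{as $x\to\infty$, uniformly in } t\ge x.
\end{equation}
Then \eqref{B1} implies \eqref{B2}, and {\rm(P)} implies \eqref{B1}.
\end{proposition}

\begin{proof}
Write $b=b(x)$, and first assume \eqref{B1}. By \eqref{up}, $\Prob(Y>x,\ Y+\Delta>x)\sim\Fb(x)$. So \eqref{K} gives $\Prob(x/2<Y\le x,\ Y+\Delta>x)=o(\Fb(x))$. With $x'=x+Cb$, it follows from \eqref{low} that
\[
x\int_{(x/2,\,x]}\Fb(x'-y)\,F(\dd y)=o(\Fb(x)).
\]
In \eqref{B2} at the point $x'$, the remaining range $y>x$ contributes at most $F(x,x']=o(\Fb(x))$, by \eqref{Lb}. Since $x'$ takes all large values and $\Fb(x')\sim\Fb(x)$, condition \eqref{B2} follows.

Now assume (P). By iteration, $\limsup_z\mu(Lz)/\mu(z)\to0$ as $L\to\infty$. Fix $L$ and put $\ell=Lb$. Define
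\[
\chi(t)=\int_{-\infty}^t\min\bigl(1,(s-x)^+/\ell\bigr)\,\dd s,\qquad\phi(t)=(t-x)^+-\chi(t).
\]
The function $\phi$ is non-decreasing, vanishes for $t\le x$, and equals $\ell/2$ for $t\ge x+\ell$. Integrating \eqref{K} against $\phi'(t)\,\dd t$ and using $\Exp\phi(Y)\le\ell\Fb(x)$, we obtain
\begin{equation}\label{g}
\int_{(x/2,\infty)}g\,\dd F\ \le\ o(b\,\Fb(x)),\qquad\text{where } g(y)=\Exp_y\phi(y+\Delta)-\phi(y).
\end{equation}
We have $\chi(t+s)-\chi(t)-s\chi'(t)\le\varphi_\ell(s)$ for all $s$ and $t$. Adding the $X_l$ one at a time gives, for $x/2<y\le2x$ and large $x$,
\[
\Exp_y\chi(y+\Delta)-\chi(y)\ \le\ Cx\mu(\ell)\ =\ Cb\,\frac{\mu(Lb)}{\mu(b)}\ \le\ \kappa_Lb,
\]
where $\kappa_L\to0$ as $L\to\infty$. Put $\delta'=\delta^2/2$. We bound $g$ from below on four ranges.
\begin{itemize}
\item For $y\le x$ we have $g(y)\ge0$.
\item For $x-\delta'b<y\le x$, \eqref{low} gives $\Exp_y\Delta^+=\Exp_y\Delta^-\ge2\delta^2b(y)$. So $\Exp_y(y+\Delta-x)^+\ge\delta^2b$ for large $x$, and $g(y)\ge(\delta^2-\kappa_L)b$.
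\item For $x<y\le2x$, Jensen's inequality for $(t-x)^+$ gives $g(y)\ge-\kappa_Lb$.
\item For $y>2x$, \eqref{up} gives $g(y)\ge-\ell\,\Prob_y(\Delta<-y/4)\ge-C\ell b/x=-o(b)$.
\end{itemize}
Substituting in \eqref{g},
\[
(\delta^2-\kappa_L)\,F(x-\delta'b,x]\ \le\ (\kappa_L+o(1))\Fb(x).
\]
Letting $L\to\infty$ gives $F(x-\delta'b,x]=o(\Fb(x))$, which is equivalent to \eqref{B1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}{\rm(ii)} and {\rm(iii)}]
Assume (N) and (d), and put $\Fb=H/u$. By irreducibility, $\Prob(R(k)>x)\asymp\Fb(x)$ for every $k$. So (S1) and (S2) hold. Moreover, \eqref{K} follows from (d) and \eqref{lower} with $A=x/2$. Proposition~\ref{P:nec} now proves (iii).

For (ii), recall that (c) implies (d). So it remains to deduce \eqref{B1} from (c). Put $a=\delta b(x)$. By \eqref{low}, $\Prob_y(y+\Delta\le x-a)\ge\delta$ for $x<y\le x+a$. Lemma~\ref{L:first} with $A=x$ gives
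\[
\Prob(R\le x,\ Y^*>x)\ \ge\ (1-\epsilon(x))\,u\delta\,F(x,x+a]-\epsilon(a)H(x).
\]
The left side is $o(\Fb(x))$ by (c), and $a\to\infty$. Hence $F(x,x+a]=o(\Fb(x))$, which is \eqref{B1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:MG1}]
Let $\lambda$ be the arrival rate. Put $Y'=S/(1-\rho)$, which equals $\Exp[R\mid S]$. Both membership of $\BB$ and (P) are invariant under scaling.

Assume $F\in\BB$. We use two types, customers and unit intervals of service. A customer has weight $S-\lfloor S\rfloor$, has $\lfloor S\rfloor$ children of type 2, and has a Poisson number of children of type 1, with mean $\lambda(S-\lfloor S\rfloor)$. A unit interval has weight $1$ and a Poisson$(\lambda)$ number of children of type 1. The expected number of individuals is finite, $R\eqd R(1)$, and $U_{11}=\rb_2=1/(1-\rho)$.

We can arrange that $Y'-C\le Y(1)\le Y'+\rb_1\Pi$, where $\Pi$ is Poisson$(\lambda)$ and independent of $S$. Since $Y'$ is long-tailed, $\Prob(Y(1)>x)\sim\Prob(Y'>x)$ and $\Prob(Y(2)>x)=o(\Prob(Y'>x))$. Corollary~\ref{C:ref} gives \eqref{bp}.

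Conversely, assume \eqref{bp} and (P), and return to the one-type tree. We apply Proposition~\ref{P:nec} to $(Y',R-Y')$. The proof of \eqref{lower} works unchanged with the mark $Y'$ in place of $Y$, so \eqref{K} holds. Given $S\ge1$, the variable $R-Y'$ is a sum of $\lceil S\rceil$ independent centred compound Poisson variables $X_l\ge-\lambda\rb$. Their intensity lies in $[\lambda/2,\lambda]$, and their jumps are distributed as $R$. Since $\varphi_z(\sum_1^nr_m)\le n^2\sum_1^n\varphi_z(r_m)$, we have
\[
\Exp\varphi_z(X_l)\le C\,\Exp\varphi_z(R)+C/z,\qquad\Prob(X_l>t)\ge c\,\Prob(R>t+\lambda\rb).
\]
By \eqref{bp}, (S1) and (S2) hold, and so $F\in\BB$.

Finally, if $\Exp S^2<\infty$, then (P) holds and $b(x)\asymp\sqrt x$. Also $x\Fb(c\sqrt x)$ is bounded. So $b(x)$ may be replaced by $\sqrt x$ in \eqref{B1} and then in \eqref{B2}.
\end{proof}

\appendix
\section{Proof of Theorem~\ref{T1}(iv)}

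We construct $F$ violating \eqref{B1} such that (d) holds in the model of Remark~\ref{R:real}. Statements (b) and (c) then fail by Theorem~\ref{T1}(ii). The idea is that very rare large values give $\Delta$ an apparent negative drift. We tune this drift to cancel the gain from the Gaussian fluctuations.

\medskip\noindent\textbf{Construction.}
For $x\ge0$ let
\[
\Fb(x)=\sum_{j\ge1}f_j(x),\qquad f_j(x)=p_j(1+x/\ell_j)^{-4}e^{-\lambda_jx},
\]
with the remaining mass at $0$. Put $e_j=p_j\ell_j/3$ and $v_j=p_j\ell_j^2/3$. These bound the first and second moments of the measure $F_j$ with tail $f_j$, and are asymptotic to them when $\lambda_j\ell_j\to0$.

Start from $p_1=1/2$ and $\ell_1=1$. Given $p_j$ and $\ell_j$, choose $\lambda_j>0$ and define $x_j$, $p_{j+1}$ and $\ell_{j+1}$ by
\[
x_j=\frac1{\lambda_j^2v_j},\qquad p_{j+1}=f_j(x_j),\qquad e_{j+1}=\frac{\lambda_jv_j}2 .
\]
Note that $\lambda_jx_j=1/(2e_{j+1})$. As $\lambda_j\downarrow0$ with the earlier choices fixed, $p_{j+1}$, $1/\ell_{j+1}$ and $1/v_{j+1}$ decrease faster than every power of $\lambda_j$. So we can take $\lambda_j$ so small that each of
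\begin{gather*}
\lambda_j\ell_j,\quad\frac{\lambda_j}{\lambda_{j-1}},\quad\frac{p_{j+1}}{p_j},\quad\frac{e_{j+1}}{e_j},\quad\frac{v_j}{v_{j+1}},\quad\frac{x_j}{\ell_{j+1}},\quad x_jp_{j+1},\\
\frac{\sum_{k<j}f_k(x_j)}{p_{j+1}},\quad x_j\exp\bigl(-\sqrt{\lambda_{j-1}/\lambda_j}\,\bigr),\quad x_j\exp\bigl(-1/\sqrt{e_{j+1}}\,\bigr)
\end{gather*}
is at most $2^{-j}$, where $\lambda_0=1$. Then $F$ is a distribution with finite mean $\rb$. Uniformly for $2x_{j-1}\le y\le9x_j$,
\begin{equation}\label{shape}
\Fb(y)\sim f_j(y)+p_{j+1}.
\end{equation}
Indeed, the later terms add up to $(1+o(1))p_{j+1}$. The earlier ones add up to at most $Cp_je^{-\lambda_{j-1}y/2}$, whereas $f_j(y)\ge p_je^{-o(\lambda_{j-1})y}$.

\medskip\noindent\textbf{An admissible function.}
From now on $j$ is determined by $8x_{j-1}<x\le8x_j$. For every $k$ we have $\mu(z)\le C(v_k/z+e_{k+1})$, and hence $b(x)\le C(\sqrt{v_kx}+e_{k+1}x)$. Taking $k=j-1$ and $k=j$ gives
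\begin{equation}\label{bb}
b(x)\le C\min\bigl(e_jx,\ \lambda_j^{-1}\sqrt{x/x_j}\,\bigr).
\end{equation}
Put $h=\min(\sqrt{e_j}\,x,\ 1/(16\lambda_j))$. For large $x$ this function is non-decreasing. It is $o(x)$, and it satisfies (h1) by \eqref{bb}. On $[x/4,x]$ the hazard rate of $f_j+p_{j+1}$ is at most $16/x+\lambda_j\le1/(8h)$. So (h2) follows from \eqref{shape}.

For (h3), write $\Theta(x,h)=\int_{(h,\infty)}\Fb(\max(x/2,x-t))\,F(\dd t)$, and split $F$ into its components. The $F_k$ with $k>j$ have total mass $O(p_{j+1})=O(\Fb(x))$. They contribute $O(x\Fb(x/2)\Fb(x))=o(\Fb(x))$ to $x\Theta(x,h)$. For the others, bound the integrand by $Ce^{\lambda_jt}\Fb(x)$ and use
\begin{align*}
x\int_h^\infty e^{\lambda_jt}F_j(\dd t)&\le2xp_j(1+h/\ell_j)^{-4}\le C\max\bigl(\sqrt{e_j},(\lambda_j\ell_j)^2\bigr),\\
x\sum_{k<j}\int_h^\infty e^{\lambda_jt}F_k(\dd t)&\le2xe^{-\lambda_{j-1}h/2}\le16\max\bigl(x_{j-1}e^{-2/\sqrt{e_j}},\ x_je^{-\lambda_{j-1}/(32\lambda_j)}\bigr).
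\end{align*}
Both bounds tend to $0$, so $h$ is admissible.

Proposition~\ref{P:key} now applies, and in particular (S1) holds. Put
\[
\pi(a)=\Prob(Y>x-sh,\ Y+\Delta>x-a)/\Fb(x).
\]
Lemma~\ref{L:first} with $A=x-sh$ and $a=\sqrt h$, together with Proposition~\ref{P:key} and (h2), gives for each fixed $s$
\begin{equation}\label{sandwich}
(1-o(1))\,u\,\pi(0)\ \le\ \frac{\Prob(R>x)}{\Fb(x)}\ \le\ u\,\pi(\sqrt h)+Ce^{-s/4}+o(1).
\end{equation}

\medskip\noindent\textbf{The cancellation.}
Every sequence $x\to\infty$ has a subsequence along which
\[
x/x_j\to\xi\in[0,8],\qquad\lambda_jh\to\beta,\qquad f_j(x)/\Fb(x)\to\alpha.
\]
Along it, \eqref{shape} gives $\Fb(x+th)/\Fb(x)\to G(t):=1-\alpha+\alpha e^{-\beta t}$ for all real $t$. We claim that, given $Y=y=x+O(h)$, the variable $\Delta/h$ converges in distribution to a limit $X$ with $\Exp e^{\beta X}=1$.

If $\xi=0$, then $b(x)=o(h)$ by \eqref{bb}, and $X=0$ by \eqref{up}. If $\xi>0$, then eventually $h=1/(16\lambda_j)$. The construction gives, for every $\varepsilon>0$,
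\begin{equation}\label{array}
x_j\Fb(\varepsilon/\lambda_j)\to0,\qquad x_j\lambda_j\Exp[Y;Y>1/\lambda_j]\to\tfrac12,\qquad x_j\lambda_j^2\Exp[Y^2;Y\le1/\lambda_j]\to1.
\end{equation}
Here the second expectation is asymptotic to $v_j\to\infty$, and the first to $e_{j+1}$. By the invariance principle for triangular arrays, the process $\lambda_j\sum_{l\le tx_j}(Y_l-\rb)$, $t\ge0$, converges to a standard Brownian motion with drift $-1/2$, where the $Y_l$ are i.i.d.\ with distribution $F$.

As in \eqref{W}, $\Delta$ is the sum of $Y_l-\rb$ over the total progeny of $\lfloor y/(2\rb)\rfloor$ individuals. Divided by $x_j$, the size of this progeny tends in probability to $\vartheta=u\xi/(2\rb)$. So $\lambda_j\Delta$ is asymptotically normal with mean $-\vartheta/2$ and variance $\vartheta$. Its limit is $\beta X$, and the claim follows.

Split the event defining $\pi$ at $Y=x+Lh$. Use the claim below this level and \eqref{up} above it, and let $L\to\infty$. Both $\pi(0)$ and $\pi(\sqrt h)$ converge to
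\[
G(\infty)+\int_{-s}^\infty\Prob(X>-t)\,|\dd G(t)|.
\]
As $s\to\infty$, this tends to $\Exp G(-X)=1-\alpha+\alpha\Exp e^{\beta X}=1$. By \eqref{sandwich}, $\Prob(R>x)\sim u\Fb(x)$, which is (d).

Finally, take $x=x_j/2$. Then $\alpha=1$ and $\beta=1/16$, and $b(x)\ge c/\lambda_j$ by \eqref{array}. Hence $\liminf_j\Fb(x-b(x))/\Fb(x)>1$, and \eqref{B1} fails.\qed

\end{document}
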